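\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}
\title{Random convergence of vector-valued Dirichlet series for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $1\le p,q\le\infty$, when the Hardy space $\Ha_p(X)$ of vector-valued Dirichlet series is contained in, or contains, the randomized space $\Ha_q^{rad}(X)$. The first inclusion holds exactly when $p\ge2$, $q<\infty$ and $X$ has type 2, and the second exactly when $p\le2$ and $X$ has cotype 2. The case $p=q=2$ is due to Carando, Marceca, Scotti and Tradacete, and the case $2<p=q<\infty$ answers their question. The main step is to prove that $X$ has cotype 2 as soon as every almost surely bounded series belongs to $\Ha_1(X)$. We also find the best constants in the comparison of $\Ha_p(X)$ norms with Gaussian averages.
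\end{abstract}

\section{Introduction}

This article is concerned with the effect of random signs on Dirichlet series $\sum_n x_nn^{-s}$ with coefficients in a complex Banach space $X$. Bohr's transform turns such a series into a power series on the infinite polytorus, and the Hardy space $\Ha_p(X)$ collects the series that correspond to $p$-integrable functions. Carando, Defant and Sevilla-Peris \cite{CDS} introduced, for $1\le q\le\infty$, the randomized space
\[
\Ha_q^{rad}(X)=\Big\{\sum_n x_nn^{-s}:\ \sum_n\varepsilon_nx_nn^{-s}\in\Ha_q(X)\text{ almost surely}\Big\},
\]
where the $\varepsilon_n$ are independent Rademacher variables. The problem we consider is to decide when one of the spaces $\Ha_p(X)$ and $\Ha_q^{rad}(X)$ contains the other.

For $p=q$ this is a question about random unconditionality. A sequence $(y_n)_n$ in a Banach space is random unconditionally convergent (RUC) if, for some $C$ and all finitely supported scalar sequences $(a_n)_n$,
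\[
\E\Big\|\sum_n\varepsilon_na_ny_n\Big\|\le C\Big\|\sum_na_ny_n\Big\|.
\]
It is random unconditionally divergent (RUD) if the opposite estimate holds. Carando, Marceca, Scotti and Tradacete \cite{CMST} say that $X$ has the $\Ha_p$ random convergence property ($\Ha_p$-RCP), $2\le p<\infty$, if $(x_nn^{-s})_n$ is RUC in $\Ha_p(X)$ for every $(x_n)_n\subset X$. They show that this is the same as $\Ha_p(X)\subset\Ha_p^{rad}(X)$. For $1\le p\le 2$, RUD sequences and the reverse inclusion give the random divergence property ($\Ha_p$-RDP). Their main theorem identifies the $\Ha_2$-RCP with type 2 and the $\Ha_2$-RDP with cotype 2. For $p>2$ they prove that the $\Ha_p$-RCP implies type $r$ for every $r<2$, and leave open whether it implies type 2. Later work treats other orthonormal systems and estimates depending on the degree \cite{CMS}, general Dirichlet series \cite{CDMS}, and general random coefficients in the scalar case \cite{CHW}.

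Our main result settles the problem for every pair of exponents.

\bigskip
\noindent\textbf{Theorem A} Let $X\ne\{0\}$ be a Banach space and let $1\le p,q\le\infty$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item $\Ha_p(X)\subset\Ha_q^{rad}(X)$ if and only if $p\ge2$, $q<\infty$ and $X$ has type 2.
\item $\Ha_q^{rad}(X)\subset\Ha_p(X)$ if and only if $p\le2$ and $X$ has cotype 2.
\end{enumerate}
\bigskip

In particular, neither the $\Ha_p$-RCP nor the $\Ha_p$-RDP depends on $p$ (Corollary~\ref{cor}). With Gaussian variables in place of signs, even the best constants are independent of $p$ (Theorem~\ref{constants}).

For $q<\infty$ the proof is short. It carries over to analytic polynomials, and to signs, the description of type 2 and cotype 2 through Wiener integrals that goes back to Rosi\'nski and Suchanecki \cite{RS} (see also \cite{vN}). As in \cite{CMST}, which follows Arendt and Bu \cite{AB}, the test functions are sums of disjointly supported pieces. Here the supports are chosen so that the sum has constant norm.

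The main difficulty is the case $q=\infty$ of (ii), where cotype 2 has to be extracted from the weakest inclusion, $\Ha_\infty^{rad}(X)\subset\Ha_1(X)$. Already for scalars, the supremum of a random polynomial contains an entropy term that Rademacher averages do not control \cite{SZ,MP}. We use Talagrand's majorizing measure theorem to construct test functions for which this term is small.

Section~\ref{sec-def} fixes the notation, reduces the inclusions to inequalities in one variable and obtains the restrictions on $p$ and $q$. In Section~\ref{sec-all} we compute the best constants and prove Theorem~A, up to the result on almost sure boundedness to which Section~\ref{sec-sup} is devoted.

\section{Definitions and preliminary results}\label{sec-def}

Our reference for type, cotype and summing operators is \cite{DJT}. Throughout, $X$ is a nonzero complex Banach space, $\T$ and $\T^\N$ carry their Haar probability measures, and $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$.

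For $1\le p\le\infty$, let $H_p(\T^\N,X)$ be the space of those $f$ in the Bochner space $L_p(\T^\N,X)$ such that $\hat f(\alpha)=0$ whenever $\alpha$ has a negative entry. Write $\alpha(n)$ for the sequence of exponents in the prime factorization of $n$. Then $\Ha_p(X)$ consists of the series $\sum_n\hat f(\alpha(n))n^{-s}$ with $f\in H_p(\T^\N,X)$, and has the norm of $f$. We identify the series with $f$. A polynomial $\sum_nx_nz^n$ in one variable is thus a Dirichlet polynomial supported on the powers of 2.

Let $(\gamma_n)_n$ be independent standard complex Gaussian variables. We denote by $T_2(X)$ and $C_2(X)$ the best constants, possibly infinite, in
\[
\frac1{C_2(X)}\Big(\sum_j\|x_j\|^2\Big)^{1/2}\le\Big(\E\Big\|\sum_j\gamma_jx_j\Big\|^2\Big)^{1/2}\le T_2(X)\Big(\sum_j\|x_j\|^2\Big)^{1/2}.
\]
They are finite exactly when $X$ has type 2 and cotype 2, respectively. Moreover, in every Banach space Rademacher averages are dominated by Gaussian averages, up to an absolute constant \cite[Chapter 12]{DJT}.

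We need two classical facts about polynomials with coefficients $\pm1$. If $N$ is a power of 2, the Rudin--Shapiro polynomial $R_N(z)=\sum_{n=0}^{N-1}\pm z^n$ satisfies $\|R_N\|_\infty\le\sqrt{2N}$ \cite{Ru}. For random signs, the Salem--Zygmund estimates \cite{SZ} say that $S_N=\sup_{z\in\T}|\sum_{n=0}^{N-1}\varepsilon_nz^n|$, $N\ge2$, satisfies
\begin{equation}\label{SZ}
\E S_N\lesssim\sqrt{N\log N}\qquad\text{and}\qquad\lim_{N\to\infty}\Pp\big(S_N\ge c\sqrt{N\log N}\big)=1
\end{equation}
for some $c>0$.

\subsection{The spaces $\Ha_q^{rad}(X)$}

Let $Rad(X)$ be the Banach space of sequences for which $\sum_n\varepsilon_nx_n$ converges almost surely, with the norm $\E\|\sum_n\varepsilon_nx_n\|$. Identifying a series with its coefficients, we have by \cite[Corollary 2.5 and Proposition 2.6]{CMST} that
\begin{equation}\label{rad}
\Ha_q^{rad}(X)=Rad(X)\qquad(1\le q<\infty).
\end{equation}

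\begin{lemma}\label{graph}
Let $1\le p,q\le\infty$. If $\Ha_p(X)\subset\Ha_q^{rad}(X)$, there is $K$ such that all $X$-valued polynomials satisfy
\begin{equation}\label{conv}
\Big(\E\Big\|\sum_n\varepsilon_nx_n\Big\|^2\Big)^{1/2}\le K\sup_{z\in\T}\Big\|\sum_nx_nz^n\Big\|.
\end{equation}
If $\Ha_q^{rad}(X)\subset\Ha_p(X)$, there is $K$ such that they satisfy
\begin{equation}\label{div}
\Big\|\sum_nx_nz^n\Big\|_{L_p(\T,X)}\le K\,\E\sup_{z\in\T}\Big\|\sum_n\varepsilon_nx_nz^n\Big\|.
\end{equation}
\end{lemma}

\begin{proof}
In the first case $\Ha_\infty(X)\subset\Ha_1^{rad}(X)=Rad(X)$. In the second, consider the series for which $\sum_n\varepsilon_nx_nn^{-s}$ converges almost surely in $\Ha_\infty(X)$. They form a closed subspace of $Rad(\Ha_\infty(X))$, which is contained in $\Ha_q^{rad}(X)$ and hence in $\Ha_p(X)$. The coefficients depend continuously on the series in all these Banach spaces, so both inclusions are bounded by the closed graph theorem. Restrict them to polynomials supported on the powers of 2, and use Kahane's inequality for \eqref{conv}.
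\end{proof}

The restrictions on the exponents come from the scalar case.

\begin{proposition}\label{scalar}
If $\Ha_p(X)\subset\Ha_q^{rad}(X)$, then $p\ge2$ and $q<\infty$. If $\Ha_q^{rad}(X)\subset\Ha_p(X)$, then $p\le2$.
\end{proposition}

\begin{proof}
Both inclusions pass to one-dimensional subspaces, so let $X=\C$. The first one gives $\Ha_p(\C)\subset Rad(\C)=\Ha_2(\C)$, whence $p\ge2$. To exclude $q=\infty$, put $N_k=2^{k^6}$ and consider the bounded function
\[
f(z)=\sum_{k\ge1}k^{-2}N_k^{-1/2}z_kR_{N_k}(z_k),\qquad z\in\T^\N.
\]
Suppose that a change of signs in its coefficients produces a bounded function. Integrating out all the variables but one, we see that the modified summands are uniformly bounded. This has probability zero, since by \eqref{SZ} the $k$-th modified summand has supremum at least $ck\sqrt{\log2}$ with probability tending to 1.

Finally, $|\sum_{n=0}^{N-1}z^n|\gtrsim N$ on an arc of length $1/N$. Thus \eqref{div} and \eqref{SZ} give $N^{1-1/p}\lesssim K\sqrt{N\log N}$, which forces $p\le2$.
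\end{proof}

\section{Type and cotype for all exponents}\label{sec-all}

We first state what Theorem~A says about random unconditionality.

\begin{corollary}\label{cor}
For a Banach space $X$ the following hold:
\begin{enumerate}[label=\rm{(\roman*)}]
\item for each $2\le p<\infty$, $X$ has the $\Ha_p$-RCP if and only if it has type $2$;
\item for each $1\le p\le2$, $X$ has the $\Ha_p$-RDP if and only if it has cotype $2$;
\item $X$ is isomorphic to a Hilbert space if and only if $\Ha_\infty(X)\subset\Ha_1^{rad}(X)$ and $\Ha_\infty^{rad}(X)\subset\Ha_1(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Propositions 3.1 and 3.6]{CMST}, the two properties are equivalent to the two inclusions of Theorem~A with $q=p$. For (iii), use Kwapie\'n's theorem that type 2 and cotype 2 together characterize Hilbert spaces up to isomorphism.
\end{proof}

For $q<\infty$, Theorem~A rests on the next identities. Given a Dirichlet polynomial $D=\sum_nx_nn^{-s}$, write $\|D\|_\gamma=(\E\|\sum_n\gamma_nx_n\|^2)^{1/2}$.

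\begin{theorem}\label{constants}
Taking suprema over all nonzero $X$-valued Dirichlet polynomials,
\[
\sup_D\frac{\|D\|_\gamma}{\|D\|_{\Ha_p(X)}}=T_2(X)\quad(2\le p\le\infty),\qquad
\sup_D\frac{\|D\|_{\Ha_p(X)}}{\|D\|_\gamma}=C_2(X)\quad(1\le p\le2).
\]
The suprema do not change if $D$ is required to be supported on the powers of $2$.
\end{theorem}

\begin{proof}
Let $\mu$ be a probability measure and $E\subset X$ a finite-dimensional subspace. Every $f\in L_2(\mu,E)$ is a finite sum $\sum_j\varphi_jy_j$ with $y_j\in E$ and $(\varphi_j)_j$ orthonormal. Put $\|f\|_\gamma=(\E\|\sum_j\gamma_jy_j\|^2)^{1/2}$. The law of this Gaussian sum is determined by the form
\[
x^*\mapsto\sum_j|x^*(y_j)|^2=\int|x^*(f)|^2\,d\mu.
\]
Hence $\|f\|_\gamma$ is well defined, extends the previous notation, and is unchanged when $f$ is multiplied by a unimodular function. It is a norm, and it is continuous on $L_2(\mu,E)$ because $\|\varphi x\|_\gamma=\|\varphi\|_2\|x\|$ and $\dim E<\infty$.

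A simple function can be written as $f=\sum_j\mu(A_j)^{-1/2}1_{A_j}x_j$ with disjoint sets $A_j$, and then
\begin{equation}\label{step}
\|f\|_2^2=\sum_j\|x_j\|^2,\qquad\|f\|_\gamma^2=\E\Big\|\sum_j\gamma_jx_j\Big\|^2.
\end{equation}
By density, the two suprema are at most $T_2(X)$ and $C_2(X)$ when $p=2$. The monotonicity of $L_p$ norms gives the same bounds for the other values of $p$.

Conversely, take nonzero $x_1,\dots,x_n$ with $\sum_j\|x_j\|^2=1$, and split $\T$ into arcs $A_j$ of measure $\|x_j\|^2$. The corresponding function $f$ satisfies $\|f(z)\|=1$ for all $z$. Its Fej\'er means $\sigma_Mf$ are bounded by 1 and converge to $f$ in $L_2$. So the analytic polynomials $Q_M=z^M\sigma_Mf$ satisfy
\[
1\ge\|Q_M\|_\infty\ge\|Q_M\|_1\longrightarrow1,\qquad\|Q_M\|_\gamma\longrightarrow\|f\|_\gamma.
\]
Thus $\|Q_M\|_p\to1$ for every $1\le p\le\infty$, and \eqref{step} gives both lower bounds.
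\end{proof}

Next we pass from signs to Gaussian variables.

\begin{proposition}\label{type}
If \eqref{conv} holds for all $X$-valued polynomials, then $T_2(X)\le2K$.
\end{proposition}

\begin{proof}
Let $Q(z)=\sum_{j=0}^dy_jz^j$ and let $N$ be a power of 2. The polynomial $N^{-1/2}R_N(z^{d+1})Q(z)$ is bounded by $\sqrt2\|Q\|_\infty$. Its coefficients are the vectors $\pm N^{-1/2}y_j$, each index $j$ occurring $N$ times. Therefore
\[
\Big(\E\Big\|\sum_{j=0}^d\Big(\frac1{\sqrt N}\sum_{i=1}^N\varepsilon_{i,j}\Big)y_j\Big\|^2\Big)^{1/2}\le\sqrt2K\|Q\|_\infty
\]
with independent signs $\varepsilon_{i,j}$. The inner sums have bounded fourth moments, so by the central limit theorem they can be replaced by independent standard real Gaussian variables. Splitting $\gamma_j$ into real and imaginary parts we get $\|Q\|_\gamma\le2K\|Q\|_\infty$, and Theorem~\ref{constants} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
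By \cite[Theorem 4.1]{CMST}, type 2 implies $\Ha_2(X)\subset Rad(X)$ and cotype 2 implies $Rad(X)\subset\Ha_2(X)$. Both scales of spaces decrease as the exponent grows, so \eqref{rad} shows that the conditions are sufficient.

The restrictions on the exponents are necessary by Proposition~\ref{scalar}. In (i), type 2 follows from Lemma~\ref{graph} and Proposition~\ref{type}. In (ii) with $q<\infty$, \eqref{rad} and the closed graph theorem give $\|D\|_{\Ha_p(X)}\le K\|D\|_{Rad(X)}\lesssim K\|D\|_\gamma$ for some $K$, and cotype 2 follows from Theorem~\ref{constants}. In (ii) with $q=\infty$, Lemma~\ref{graph} provides the hypothesis of Theorem~\ref{cotype} below.
\end{proof}

\section{The role of almost sure boundedness}\label{sec-sup}

In this section we prove the remaining case of Theorem~A, in a quantitative form.

\begin{theorem}\label{cotype}
Suppose that all $X$-valued polynomials satisfy
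\begin{equation}\label{hyp}
\int_\T\Big\|\sum_nx_nz^n\Big\|\,dz\le K\,\E\sup_{z\in\T}\Big\|\sum_n\varepsilon_nx_nz^n\Big\|.
\end{equation}
Then $X$ has cotype $2$, and $C_2(X)\lesssim K^4$.
\end{theorem}

We do not claim that the exponent 4 is optimal. From now on we assume \eqref{hyp}. Constant polynomials show that $K\ge1$, and multiplication by a power of $z$ extends \eqref{hyp} to trigonometric polynomials.

Consider a complex Hilbert space with an orthogonal decomposition
\[
H=H_0\oplus\dots\oplus H_m,\qquad\dim H_k=d_k=2^k.
\]
No constant below depends on $m$. We write $|b|$ for the norm of $b\in H$ and $b_k$ for its component in $H_k$, and we set
\[
[b]=\max_k\frac{|b_k|}{\sqrt{d_k}},\qquad B=\{b\in H:[b]\le1\}.
\]
For an operator $u:H\to X$ and a standard complex Gaussian vector $\gamma$ in $H$, let
\[
\ell(u)=\big(\E\|u\gamma\|^2\big)^{1/2},\qquad\beta(u)=\max_{b\in B}\|ub\|.
\]
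Recall that $\|u\|\le\ell(u)$, and that $\ell(uP)\le\ell(u)$ for every orthogonal projection $P$. Call $P$ \emph{admissible} if $P=P_0\oplus\dots\oplus P_m$, where $P_k$ is an orthogonal projection on $H_k$ with $\dim\ker P_k\le d_k/128$. Define
\[
\beta_0(u)=\inf\{\beta(uP):P\text{ admissible}\}.
\]
Passing to subspaces of small proportional codimension is an idea from Milman and Pisier's work on weak cotype 2 \cite{MiP}; here it is done in all the blocks at once. We will use \eqref{hyp} twice: to show that $\beta_0(u)$ is small when $\ell(u)$ is, and to bound the 2-summing norm of $u$ in terms of $\beta_0(u)$ and $\ell(u)$.

Apart from $\gamma$, all random vectors $v$ in $H$ take finitely many values. We denote by $\kappa(v)$ the least $\kappa\ge0$ such that
\[
\E|\langle v_k,h\rangle|^2\le\kappa^2|h|^2\qquad\text{for all $k$ and all }h\in H_k.
\]
Note that $\E|v_k|^2\le\kappa(v)^2d_k$. Also, $\kappa(v)$ does not increase if each $v_k$ is replaced by a conditional expectation, even when the $\sigma$-algebra depends on $k$.

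We need the majorizing measure theorem \cite{T1} in the following form (see \cite[Chapter 2]{T2}, applied to the process $\operatorname{Re}\langle\gamma,t\rangle$).

\begin{theorem}[Talagrand]\label{talagrand}
Let $U\subset H$ be a compact set containing $0$. There are maps $\psi_j:U\to U$, $j\ge0$, such that $\psi_0=0$, $\psi_j$ takes at most $2^{2^j}$ values, and
\[
\sup_{t\in U}\sum_{j\ge0}2^{j/2}|t-\psi_j(t)|\lesssim\E\sup_{t\in U}|\langle\gamma,t\rangle|.
\]
\end{theorem}

Given $u:H\to X$, we apply it to
\[
U=\{t\in H:|\langle b,t\rangle|\le\|ub\|\text{ for all }b\in H\}.
\]
By the Hahn--Banach theorem, for each $b$ there is $t\in U$ with $\langle b,t\rangle=\|ub\|$. Moreover,
\begin{equation}\label{dual}
\sum_k\sqrt{d_k}\,|t_k|=\max_{b\in B}|\langle b,t\rangle|\le\beta(u)\qquad(t\in U).
\end{equation}

\begin{lemma}\label{approx}
Let $u:H\to X$ and let $a=2^{-r}$ for an integer $r\ge0$. There are a number $\eta\lesssim\ell(u)/\sqrt a$ and a map $\rho=(\rho_k)_k:U\to H$ such that $\rho_k$ takes at most $2^{ad_k}$ values, $\rho_k=0$ if $ad_k\le1$, and
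\begin{equation}\label{rho}
\sum_k\sqrt{d_k}\,|t_k-\rho_k(t)|\le\eta\qquad(t\in U).
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi_j=0$ for $j<0$, and let $\rho_k(t)$ be the component of $\psi_{k-r}(t)$ in $H_k$. The sum in \eqref{rho} is at most $2^{r/2}\sum_{j\ge-r}2^{j/2}|t-\psi_j(t)|$. The terms with $j<0$ add up to at most three times the term with $j=0$. Since $\E\sup_{t\in U}|\langle\gamma,t\rangle|=\E\|u\gamma\|\le\ell(u)$, the result follows from Theorem~\ref{talagrand}.
\end{proof}

The hypothesis \eqref{hyp} enters only through the next lemma.

\begin{lemma}\label{entropy}
Let $u:H\to X$ and let $a=2^r$ for some $r\in\mathbb Z$. If $v$ is a random vector in $H$ and each $v_k$ takes at most $2^{ad_k}$ values, then
\[
\E\|uv\|\lesssim K\kappa(v)\Big(\sqrt a\,\beta(u)+\frac{\ell(u)}{\sqrt a}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa(v)=1$. First we approximate $v$ by a trigonometric polynomial. Fix an order on the values of each $v_k$ and order the values of $v$ lexicographically, starting with $v_0$. Assign to them consecutive arcs of $\T$ whose measures are their probabilities. Thus we may regard $v$ as a function on $\T$, and $\T$ splits into at most
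\[
\prod_{j\le k}2^{ad_j}\le2^{2ad_k}
\]
arcs on which $v_k$ is constant. The function $v_k(e^{i\theta}\,\cdot)-v_k$ has $L_2$ norm at most $2\sqrt{d_k}$ and vanishes outside a set of measure at most $2^{2ad_k}|\theta|$. Its $L_1$ norm is therefore at most $2\sqrt{d_k}\,2^{ad_k}|\theta|^{1/2}$.

Let $M_k=\lceil2^{4ad_k}\rceil$, $f_k=\sigma_{M_k}v_k$ and $f=\sum_kf_k$. The Fej\'er kernel satisfies $F_M(\theta)\lesssim\min\{M,1/(M\theta^2)\}$ on $[-\pi,\pi]$, so $\int_{-\pi}^{\pi}|\theta|^{1/2}F_M(\theta)\,d\theta\lesssim M^{-1/2}$. It follows that
\begin{equation}\label{fejer}
\|u(v-f)\|_{L_1(\T,X)}\le\|u\|\sum_k\|v_k-f_k\|_1\lesssim\ell(u)\sum_k\sqrt{d_k}\,2^{-ad_k}\lesssim\frac{\ell(u)}{\sqrt a},
\end{equation}
because $\sum_{j\in\mathbb Z}2^{j/2}2^{-2^j}<\infty$.

Next we estimate $f^\varepsilon(z)=\sum_n\varepsilon_n\hat f(n)z^n$ by the method of Salem and Zygmund. For a unit vector $\zeta\in H_k$, the scalar polynomial $\langle f^\varepsilon(z),\zeta\rangle$ has degree at most $M_k$, and its coefficients have $\ell_2$ norm at most $\kappa(v)=1$. By Bernstein's inequality, its supremum is at most twice its maximum modulus over $7M_k$ equally spaced points. Hoeffding's inequality for the real and imaginary parts gives
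\begin{equation}\label{tail}
\Pp\Big(\sup_z|\langle f^\varepsilon(z),\zeta\rangle|>\tau\Big)\le28M_ke^{-\tau^2/16}\qquad(\tau>0).
\end{equation}
Let $a'\ge a$, and let $Z_k$ be a set of at most $2^{a'd_k}$ unit vectors of $H_k$, which is empty if $a'd_k<1$. With the convention $\max\emptyset=0$, put
\[
[b]_Z=\max_k\max_{\zeta\in Z_k}\frac{|\langle b,\zeta\rangle|}{\sqrt{d_k}}.
\]
Clearly $[b]_Z\le[b]$. For $\tau\ge11$, a union bound and \eqref{tail} yield
\[
\Pp\Big(\sup_z[f^\varepsilon(z)]_Z>\tau\sqrt{a'}\Big)\le56\sum_{k:\,a'd_k\ge1}2^{5a'd_k}e^{-\tau^2a'd_k/16}\lesssim e^{-\tau^2/32},
\]
and hence
\begin{equation}\label{supZ}
\E\sup_z[f^\varepsilon(z)]_Z\lesssim\sqrt{a'}.
\end{equation}
In particular, we can take $a'=\max\{a,5\}$ and let $Z_k$ be a $\frac12$-net of the unit sphere of $H_k$ with at most $5^{2d_k}\le2^{5d_k}$ points. Then $[b]\le2[b]_Z$, so
\begin{equation}\label{supB}
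\E\sup_z[f^\varepsilon(z)]\lesssim\max\{\sqrt a,1\}.
\end{equation}

We claim that
\begin{equation}\label{supX}
\E\sup_z\|uf^\varepsilon(z)\|\lesssim\sqrt a\,\beta(u)+\frac{\ell(u)}{\sqrt a}.
\end{equation}
If $a\ge1$, this follows from \eqref{supB} and $\|ub\|\le\beta(u)[b]$. If $a<1$, take $\rho$ and $\eta$ from Lemma~\ref{approx}, and now let $Z_k$ consist of the normalized nonzero values of $\rho_k$. For $t\in U$ and $b\in H$, \eqref{dual} and \eqref{rho} give
\[
|\langle b,t\rangle|\le\eta[b]+[b]_Z\sum_k\sqrt{d_k}\,|\rho_k(t)|\le\eta[b]+(\beta(u)+\eta)[b]_Z.
\]
Thus $\|ub\|\le2\eta[b]+\beta(u)[b]_Z$. The claim follows from \eqref{supB} and from \eqref{supZ} with $a'=a$.

To finish, apply \eqref{hyp} to $uf$ and use \eqref{fejer} and \eqref{supX}.
\end{proof}

\begin{lemma}\label{section}
Let $u:H\to X$ and let $a=2^{-r}$ for an integer $r\ge0$. Then
\[
\beta_0(u)\lesssim K\Big(\sqrt a\,\beta(u)+\frac{\ell(u)}{\sqrt a}\Big).
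\]
\end{lemma}

\begin{proof}
We begin with a selection of Dvoretzky--Rogers type. There are $b^1,b^2,\ldots\in B$ such that
\[
\|ub^i\|\ge\beta_0(u)\qquad\text{and}\qquad b^i_k\perp b^j_k\ \text{ whenever }0<i-j\le d_k/128.
\]
Indeed, given the vectors before $b^i$, let $P_k$ be the orthogonal projection on $H_k$ whose kernel is spanned by the $b^j_k$ with $0<i-j\le d_k/128$. Then $P$ is admissible, and we take $b^i=Pb$, where $b\in B$ attains $\beta(uP)$.

Put $n_k=\lfloor d_k/128\rfloor+1$ and $L=\prod_kn_k$, and let $v=b^i$ with $i$ uniformly distributed in $\{1,\dots,L\}$. Any $n_k$ consecutive terms of $(b^i_k)_i$ are orthogonal and have norm at most $\sqrt{d_k}$. By Bessel's inequality, $\kappa(v)^2\le\max_kd_k/n_k\le128$.

Now we reduce the number of values of $v_k$. Choose $t\in U$, as a function of $v$, with $\langle v,t\rangle=\|uv\|$. Take $\rho$ and $\eta$ from Lemma~\ref{approx} and define a random vector $w$ by
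\[
w_k=\E\big(v_k\mid\rho_k(t)\big).
\]
Then $w$ takes values in $B$, $\kappa(w)^2\le128$, and $w_k$ takes at most $2^{ad_k}$ values. Furthermore, $\E\langle v_k-w_k,\rho_k(t)\rangle=0$ for each $k$. Since $[v-w]\le2$, we deduce from \eqref{rho} that
\[
\beta_0(u)\le\E\langle v,t\rangle=\E\langle w,t\rangle+\E\langle v-w,t-\rho(t)\rangle\le\E\|uw\|+2\eta.
\]
It remains to apply Lemma~\ref{entropy} to $w$.
\end{proof}

We can now prove the main result of the section.

\begin{proof}[Proof of Theorem \ref{cotype}]
Take $x_1,\dots,x_n\in X$, not all zero. Adding zero vectors, we may assume that $n=2^{m+1}-1$. Let $H=\ell_2^n$ and define $u:H\to X$ by $ue_j=x_j$. Then $\ell(u)^2=\E\|\sum_j\gamma_jx_j\|^2$, while $(\sum_j\|x_j\|^2)^{1/2}$ is at most the 2-summing norm $\pi_2(u)$. So it is enough to prove that $\pi_2(u)=1$ implies $\ell(u)\gtrsim K^{-4}$.

By Pietsch's domination theorem \cite[2.12]{DJT}, there is a positive operator $S$ on $H$, of trace at most 1, such that $\|ub\|^2\le\langle Sb,b\rangle$ for all $b$. In particular $0<\ell(u)\le1$. Choose an orthonormal basis of eigenvectors of $S$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Let $H_k$ be spanned by those with index $2^k\le i<2^{k+1}$, and put $\mu_k=\lambda_{2^k}$. Since the eigenvalues decrease,
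\begin{equation}\label{pietsch}
\|ub\|^2\le\sum_k\mu_k|b_k|^2,\qquad\sum_k\mu_kd_k\le2.
\end{equation}
Hence $\beta(u)\le\sqrt2$, and for any random vector $y$ in $H$,
\begin{equation}\label{small}
\E|y_k|^2\le\frac{d_k}{128}\ \text{ for all }k\quad\Longrightarrow\quad\E\|uy\|\le\frac18.
\end{equation}

By the definition of $\pi_2(u)$, there are finitely many $h^i\in H$ with $uh^i\ne0$ such that
\[
\sum_i|\langle h^i,h\rangle|^2\le|h|^2\quad(h\in H),\qquad c:=\Big(\sum_i\|uh^i\|^2\Big)^{1/2}\ge\frac12.
\]
Let $v$ take the value $c\,h^i/\|uh^i\|$ with probability $\|uh^i\|^2/c^2$. Then $\kappa(v)\le1$ and $\|uv\|=c$ everywhere.

We discretize $v$, which need not take values in $B$. Divide $H_k$ into the sets
\[
A_0=\{|h|\le1\},\qquad A_j=\{2^{j-1}<|h|\le2^j\}\quad(1\le j\le d_k),
\]
and the outer cell $\{|h|>2^{d_k}\}$. By the volume bound for coverings, each $A_j$ splits into at most $129^{2d_k}$ cells of diameter at most $2^{j-5}$. The total number of cells is at most $1+(d_k+1)129^{2d_k}\le2^{32d_k}$. Let $w_k$ be the conditional expectation of $v_k$ given the cell that contains $v_k$. Then $\kappa(w)\le1$ and $w_k$ takes at most $2^{32d_k}$ values.

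Write $v-w=y+y'$, where $y'_k=(v_k-w_k)1_{\{|v_k|>2^{d_k}\}}$. As $w_k$ lies in the convex hull of the cell containing $v_k$, we have $|y_k|\le\max\{1,|v_k|\}/16$. So $\E|y_k|^2\le(1+d_k)/256\le d_k/128$, and \eqref{small} applies to $y$. For the outer cell,
\[
\E|y'_k|\le2\,\E\big(|v_k|1_{\{|v_k|>2^{d_k}\}}\big)\le2d_k2^{-d_k}.
\]
These bounds add up to at most 4, and $\|u\|\le\ell(u)$. Therefore
\begin{equation}\label{discrete}
\E\|uw\|\ge\frac12-\frac18-4\ell(u).
\end{equation}

Let $P$ be admissible. Since $\kappa(w)\le1$, we have $\E|w_k-P_kw_k|^2\le\dim\ker P_k\le d_k/128$, and \eqref{small} gives $\E\|u(w-Pw)\|\le1/8$. Combining this with \eqref{discrete}, and applying Lemma~\ref{entropy} to $uP$ and $w$ with $a=32$, we obtain
\[
\frac14\le\E\|uPw\|+4\ell(u)\lesssim K\big(\beta(uP)+\ell(u)\big).
\]
Taking the infimum over $P$ yields $1\lesssim K(\beta_0(u)+\ell(u))$.

Finally, use Lemma~\ref{section} with the number $a=2^{-r}$ such that $\ell(u)/2<a\le\ell(u)$. As $\beta(u)\le\sqrt2$, it gives $\beta_0(u)\lesssim K\sqrt{\ell(u)}$. Since $\ell(u)\le1\le K$, we conclude that $1\lesssim K^2\sqrt{\ell(u)}$, that is, $\ell(u)\gtrsim K^{-4}$.
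\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W. Arendt and S. Bu, Fourier series in Banach spaces and maximal regularity, in \emph{Vector measures, integration and related topics}, Oper. Theory Adv. Appl. 201, Birkh\"auser, 2010, 21--39.

\bibitem{CDMS} D. Carando, A. Defant, F. Marceca and I. Schoolmann, Vector-valued general Dirichlet series, arXiv:2001.09656.

\bibitem{CDS} D. Carando, A. Defant and P. Sevilla-Peris, Almost sure-sign convergence of Hardy-type Dirichlet series, arXiv:1412.5030.

\bibitem{CMST} D. Carando, F. Marceca, M. Scotti and P. Tradacete, Random unconditional convergence of vector-valued Dirichlet series, arXiv:1812.03951.

\bibitem{CMS} D. Carando, F. Marceca and P. Sevilla-Peris, Decoupling inequalities with exponential constants, arXiv:2012.15293.

\bibitem{CHW} J. Chen, M. He and M. Wang, A converse to Littlewood-type theorem for random Dirichlet series, arXiv:2610.17876.

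\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier series with applications to harmonic analysis}, Princeton University Press, 1981.

\bibitem{MiP} V. D. Milman and G. Pisier, Banach spaces with a weak cotype 2 property, \emph{Israel J. Math.} 54 (1986), 139--158.

\bibitem{vN} J. van Neerven, $\gamma$-radonifying operators: a survey, \emph{Proc. Centre Math. Appl. Austral. Nat. Univ.} 44 (2010), 1--61.

\bibitem{RS} J. Rosi\'nski and Z. Suchanecki, On the space of vector-valued functions integrable with respect to the white noise, \emph{Colloq. Math.} 43 (1980), 183--201.

\bibitem{Ru} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} 10 (1959), 855--859.

\bibitem{SZ} R. Salem and A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} 91 (1954), 245--301.

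\bibitem{T1} M. Talagrand, Regularity of Gaussian processes, \emph{Acta Math.} 159 (1987), 99--149.

\bibitem{T2} M. Talagrand, \emph{Upper and lower bounds for stochastic processes}, Springer, 2014.

\end{thebibliography}

\end{document}
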